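\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\dx{{\,dx}}
\newcommand\ee{{\mathcal E}}
\newcommand\eps{\varepsilon}

\title[A short proof of non-uniqueness of NLS ground states]{A short proof of the non-uniqueness of normalized NLS ground states on polygons with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Dovetta, Serra and Tentarelli: on every polygon, and for every power slightly below the $L^2$-critical one, the Neumann nonlinear Schr\"odinger energy has two ground states with the same mass and different Lagrange multipliers. The proof consists of one inequality, obtained from an explicit partition of unity, and an application of the intermediate value theorem.
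\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a polygon, that is, a bounded connected open set whose boundary consists of finitely many disjoint simple closed polygonal curves. For $p\in(2,4]$ and $\mu>0$, consider the problem
\begin{equation}
\label{eq:NLS}
\begin{cases}
-\Delta u+\lambda u=|u|^{p-2}u & \text{in }\Omega\\
\frac{\partial u}{\partial\nu}=0 & \text{on }\partial\Omega\\
\|u\|_2^2=\mu\,, &
\end{cases}
\end{equation}
where $\|\cdot\|_q$ is the norm of $L^q(\Omega)$ and $\lambda\in\R$ is part of the unknown. Its weak solutions are the critical points of the \emph{energy}
\[
E_p(u):=\frac12\|\nabla u\|_2^2-\frac1p\|u\|_p^p
\qquad\text{on}\qquad
H^1_\mu(\Omega):=\left\{u\in H^1(\Omega)\,:\,\|u\|_2^2=\mu\right\},
\]
and the Lagrange multiplier of a solution $u$ is
\begin{equation}
\label{eq:lambda}
\lambda_u=\frac{\|u\|_p^p-\|\nabla u\|_2^2}{\mu}=\frac1\mu\left(\frac{p-2}{p}\|u\|_p^p-2E_p(u)\right).
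\end{equation}
A \emph{ground state} of mass $\mu$ is a function in $H^1_\mu(\Omega)$ at which $E_p$ attains its infimum $\ee_p(\mu)$ over $H^1_\mu(\Omega)$. Ground states exist for all masses when $p$ is below the $L^2$-critical power $4$.

Whether the mass of a ground state determines its multiplier has been studied mostly on metric graphs. There the answer is affirmative outside an at most countable set of masses \cite{DST-20}. Exceptional masses do occur for powers close to the critical one, as shown by Agostinho, Correia and Tavares \cite{ACT} on the $\mathcal T$-graph and by Dovetta \cite{D} on a large class of graphs, including all compact ones (see also \cite{DG} for nodal solutions and for powers close to $2$). Dovetta, Serra and Tentarelli \cite{DST} found the same phenomenon on polygons. The purpose of this note is to give a short proof of their result.

\begin{theorem}
\label{thm:main}
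For every polygon $\Omega\subset\R^2$ there is $\eps>0$ with the following property. If $p\in(4-\eps,4)$, then one can find $\mu_p>0$ and nonnegative functions $u_1,u_2\in H^1_{\mu_p}(\Omega)$ such that
\[
E_p(u_1)=E_p(u_2)=\ee_p(\mu_p)\qquad\text{and}\qquad\lambda_{u_1}<\lambda_{u_2}\,.
\]
In particular, $u_1\neq u_2$.
\end{theorem}

This is \cite[Theorem 1.1]{DST}, in the strong form actually proved there (see \cite[Corollary 5.2]{DST}). Since the multipliers differ, $u_2$ cannot be obtained from $u_1$ by a change of sign or a symmetry of $\Omega$.

The argument in \cite{DST} follows the scheme of \cite{ACT,D}: it shows that, for $p=4$, the mass of the minimizers of the action on the Nehari manifold is not monotone in $\lambda$, and it transfers this property to $p<4$. This requires the classification of ground states on sectors by symmetrization, a blow-up analysis with exponential decay estimates in the style of \cite{NT}, a profile decomposition, and the results of \cite{DST-20,DST-23} on multipliers and action ground states. We keep the underlying observation of \cite{DST}, namely that at the critical mass constant functions have negative energy whereas concentration at a corner does not produce any in the limit, but we use none of these tools.

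Instead, we prove that every $v\in H^1(\Omega)$ with $\|v\|_2=1$ satisfies
\begin{equation}
\label{eq:intro}
\|\nabla v\|_2^2\geq c\|v\|_4^4-\frac{A}{\|v\|_4^4}\,,
\end{equation}
where $A$ depends only on $\Omega$ and $c$ is the best Gagliardo--Nirenberg constant for functions with small support. We need neither the value of $c$ nor the existence of optimizers. We then cut the mass constraint in two along a high level set of the $L^p$ norm and minimize the energy on each part. As the mass grows the two minima cross, as in a first-order phase transition, and \eqref{eq:intro} keeps the minimizers away from the cut.

The techniques behind \eqref{eq:intro} are classical: the IMS localization formula (see \cite{S}) and L\'evy's concentration function (see \cite{L}). Sharp Gagliardo--Nirenberg inequalities with a lower order term are known on compact manifolds \cite{B,CM}, and the summation of local inequalities over a quadratic partition of unity appears, for instance, in the proof of \cite[Proposition 2.3]{MS}. That summation gives a bounded remainder, which would not be enough here. The additional point is to keep track of the concentration function and to use the resulting estimate at two scales, so that the remainder tends to zero as $\|v\|_4\to\infty$.

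\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prel} fixes the notation and introduces the constant $c$;
\item Section \ref{sec:ineq} contains the proof of \eqref{eq:intro};
\item Section \ref{sec:proof} deduces Theorem \ref{thm:main} from it.
\end{itemize}

\section{Preliminaries}
\label{sec:prel}

We rely on two textbook facts, valid on every bounded Lipschitz domain of the plane \cite[Chapters 5 and 6]{AF}: the embedding of $H^1(\Omega)$ into $L^q(\Omega)$ is compact for $2\leq q<\infty$, and
\begin{equation}
\label{eq:GN}
\|v\|_q^q\leq C_{q,\Omega}\,\|v\|_2^2\,\|v\|_{H^1(\Omega)}^{q-2}\qquad\forall v\in H^1(\Omega)\,.
\end{equation}

It is convenient to work with unit mass. Set
\[
S:=\left\{v\in H^1(\Omega)\,:\,\|v\|_2=1\right\},\qquad F_{p,t}(v):=\|\nabla v\|_2^2-t\|v\|_p^p\,.
\]
Then
\begin{equation}
\label{eq:EF}
E_p(\sqrt\mu\,v)=\frac\mu2F_{p,t}(v)\qquad\text{for}\quad t=\frac2p\,\mu^{\frac p2-1},
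\end{equation}
so $\sqrt\mu\,v$ is a ground state of mass $\mu$ exactly when $v$ minimizes $F_{p,t}$ on $S$.

Each $z\in\overline\Omega$ is the centre of an open disc in which $\Omega$ coincides with a cone with vertex $z$ (the plane, a half-plane or a sector). Fix finitely many such discs $B_1,\dots,B_n$ covering $\overline\Omega$, and call $w\in H^1(\Omega)$ \emph{local} if it vanishes outside a compact subset of one of them. Write $Q(a,h):=a+(-h,h)^2$ for $a\in\R^2$ and $h>0$. By compactness of $\overline\Omega$, there is $r>0$ such that every closed square of side $4r$ that meets $\overline\Omega$ lies in some $B_i$. Thus a function in $H^1(\Omega)$ that vanishes outside a square $Q(a,2r)$ is local.

Finally, define
\[
c:=\inf\left\{\frac{\|\nabla w\|_2^2}{\|w\|_4^4}\,:\,w\in S\text{ local}\right\},
\]
so that, by homogeneity,
\begin{equation}
\label{eq:local}
c\|w\|_4^4\leq\|w\|_2^2\,\|\nabla w\|_2^2\qquad\text{for every local }w\,.
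\end{equation}

\begin{lemma}
\label{lem:c}
The constant $c$ is positive, and $\inf_S F_{4,t}=-\infty$ for every $t>c$.
\end{lemma}

\begin{proof}
Let $w\in S$ vanish outside a compact subset of $B_i$, and place the origin at the centre of $B_i$. For $s\geq1$, the map $x\mapsto sx$ sends $\Omega\cap s^{-1}B_i$ onto $\Omega\cap B_i$. Hence the function $w_s$, equal to $s\,w(sx)$ on $\Omega\cap s^{-1}B_i$ and to zero on the rest of $\Omega$, belongs to $S$ and satisfies
\[
\|\nabla w_s\|_2^2=s^2\|\nabla w\|_2^2\,,\qquad\|w_s\|_4^4=s^2\|w\|_4^4\,.
\]
Applying \eqref{eq:GN} to $w_s$ and letting $s\to\infty$ gives $\|w\|_4^4\leq C_{4,\Omega}\|\nabla w\|_2^2$, whence $c>0$. If $t>c$, we can choose $w$ with $F_{4,t}(w)<0$, and then $F_{4,t}(w_s)=s^2F_{4,t}(w)\to-\infty$.
\end{proof}

\section{An $L^2$-critical inequality on polygons}
\label{sec:ineq}

The goal of this section is the following estimate.

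\begin{proposition}
\label{prop:ineq}
Let $A:=625/(cr^4)$. Then
\[
\|\nabla v\|_2^2\geq c\|v\|_4^4-\frac A{\|v\|_4^4}\qquad\forall v\in S\,.
\]
\end{proposition}

Fix $v\in S$ and consider its concentration function
\[
m(h):=\sup_{a\in\R^2}\int_{\Omega\cap Q(a,h)}v^2\dx\in[0,1]\,.
\]

\begin{lemma}
\label{lem:loc}
For every $h\in(0,r]$,
\[
c\|v\|_4^4\leq m(5h)\left(\|\nabla v\|_2^2+\frac5{h^2}\big(1-m(h)\big)\right).
\]
\end{lemma}

\begin{proof}
Let $\theta:\R\to[0,1]$ be the even Lipschitz function equal to $1$ on $[0,1]$, to $\cos\big(\frac\pi2(s-1)\big)$ for $s\in[1,2]$, and to $0$ on $[2,\infty)$. Since $\theta(s-3)=\sin\big(\frac\pi2(s-1)\big)$ on $[1,2]$, we have $\sum_{j\in\Z}\theta(s-3j)^2=1$ on $\R$, while $\sum_{j\in\Z}\theta'(s-3j)^2$ is at most $\pi^2/4$ and vanishes on $(-1,1)$. Given $a\in\R^2$, put
\[
\chi_k(x):=\theta\Big(\frac{x_1-a_1}h-3k_1\Big)\,\theta\Big(\frac{x_2-a_2}h-3k_2\Big),\qquad w_k:=\chi_kv\,,\qquad k\in\Z^2.
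\]
Then $\sum_k\chi_k^2=1$, and $W:=\sum_k|\nabla\chi_k|^2$ is at most $\pi^2/(2h^2)<5/h^2$ and vanishes on $Q(a,h)$. Moreover, $\chi_k$ vanishes outside $Q(a+3hk,2h)$, so every $w_k$ is local and only finitely many of them are nonzero. Expanding the squares and using $\sum_k\chi_k\nabla\chi_k=0$, we get
\begin{equation}
\label{eq:IMS}
\sum_k\|\nabla w_k\|_2^2=\|\nabla v\|_2^2+\int_\Omega Wv^2\dx\leq\|\nabla v\|_2^2+\frac5{h^2}\Big(1-\int_{\Omega\cap Q(a,h)}v^2\dx\Big).
\end{equation}

Write $k\sim l$ if $|k_1-l_1|\leq1$ and $|k_2-l_2|\leq1$. If $k\not\sim l$, then $w_kw_l=0$. If $k\sim l$, then $w_l$ vanishes outside $Q(a+3hk,5h)$, and therefore
\begin{equation}
\label{eq:near}
\sum_{l\,:\,l\sim k}\|w_l\|_2^2\leq m(5h)\qquad\forall k\in\Z^2.
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:local},
\[
c\int_\Omega w_k^2w_l^2\dx\leq\|w_k\|_2\|\nabla w_k\|_2\|w_l\|_2\|\nabla w_l\|_2\leq\frac12\Big(\|\nabla w_k\|_2^2\|w_l\|_2^2+\|\nabla w_l\|_2^2\|w_k\|_2^2\Big).
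\]
We sum over the ordered pairs with $k\sim l$. Since $v^2=\sum_kw_k^2$ and $\sim$ is symmetric, \eqref{eq:near} yields
\[
c\|v\|_4^4\leq\sum_k\|\nabla w_k\|_2^2\sum_{l\,:\,l\sim k}\|w_l\|_2^2\leq m(5h)\sum_k\|\nabla w_k\|_2^2\,.
\]
It remains to insert \eqref{eq:IMS} and take the infimum over $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
Put $y:=c\|v\|_4^4>0$. We may assume that $\|\nabla v\|_2^2<y$. Lemma \ref{lem:loc} with $h=r/5$ then gives $y\leq m(r)\,y+125/r^2$, that is,
\[
1-m(r)\leq\frac{125}{r^2y}\,.
\]
The same lemma with $h=r$ now gives
\[
y\leq\|\nabla v\|_2^2+\frac5{r^2}\big(1-m(r)\big)\leq\|\nabla v\|_2^2+\frac{625}{r^4y}\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following constants, none of which depends on $p$:
\[
\delta:=\frac c2\min\left\{1,\frac1{|\Omega|}\right\},\qquad R:=\max\left\{1,\frac A\delta\right\},\qquad\tau:=c+\frac\delta R\,.
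\]

\smallskip
\emph{Step 1: three estimates.} Let $p\in(2,4)$. The constant function $v_0:=|\Omega|^{-1/2}\in S$ satisfies $\|v_0\|_p^p=|\Omega|^{1-p/2}\geq\min\{1,1/|\Omega|\}$, so
\begin{equation}
\label{eq:const}
F_{p,t}(v_0)\leq-2\delta\qquad\forall t\geq c\,.
\end{equation}
For $v\in S$, H\"older's inequality gives $\|v\|_p^p\leq\big(\|v\|_4^4\big)^{(p-2)/2}$. If $\|v\|_p^p\geq R$, it follows that $\|v\|_4^4\geq\|v\|_p^p\geq R$, because $R\geq1$ and $0<(p-2)/2<1$. Proposition \ref{prop:ineq} then shows that
\begin{equation}
\label{eq:high}
F_{p,c}(v)\geq-\frac AR\geq-\delta\qquad\text{for every }v\in S\text{ with }\|v\|_p^p\geq R\,.
\end{equation}
Finally, since $\tau>c$, Lemma \ref{lem:c} provides $w\in S$ with $F_{4,\tau}(w)<-\tau R$. By dominated convergence, there is $\eps\in(0,2)$ such that
\begin{equation}
\label{eq:spike}
F_{p,\tau}(w)<-\tau R\qquad\forall p\in(4-\eps,4)\,.
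\end{equation}
From now on, $p$ is fixed in this interval.

\smallskip
\emph{Step 2: two minima cross.} Let
\[
S_1:=\left\{v\in S\,:\,\|v\|_p^p\leq R\right\},\qquad S_2:=\left\{v\in S\,:\,\|v\|_p^p\geq R\right\},\qquad f_i(t):=\inf_{S_i}F_{p,t}\,.
\]
By \eqref{eq:const} and \eqref{eq:high}, $v_0\in S_1$. Since $F_{p,\tau}\geq-\tau R$ on $S_1$, \eqref{eq:spike} shows that $w\in S_2$. Both sets are weakly sequentially closed in $H^1(\Omega)$, by the compact embeddings. For every $t\in\R$, the functional $F_{p,t}$ is weakly sequentially lower semicontinuous, and it is coercive on $S$ by \eqref{eq:GN}, as $p-2<2$. Hence $f_1(t)$ and $f_2(t)$ are finite and attained. Being infima of affine functions of $t$, the functions $f_1,f_2:\R\to\R$ are concave, and so continuous. By Step 1,
\[
f_1(c)\leq-2\delta<-\delta\leq f_2(c)\,,\qquad f_2(\tau)<-\tau R\leq f_1(\tau)\,.
\]
Thus there is $t\in(c,\tau)$ with $f_1(t)=f_2(t)$. Let $v_i\in S_i$ attain $f_i(t)$; replacing $v_i$ with $|v_i|$, we may take $v_i\geq0$. As $S=S_1\cup S_2$, both $v_1$ and $v_2$ minimize $F_{p,t}$ on the whole of $S$.

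\smallskip
\emph{Step 3: the minimizers are different.} If $v\in S$ and $\|v\|_p^p=R$, then \eqref{eq:high}, the inequality $t<\tau$ and \eqref{eq:const} give
\[
F_{p,t}(v)=F_{p,c}(v)-(t-c)R>-2\delta\geq F_{p,t}(v_0)\,,
\]
so $v$ does not minimize $F_{p,t}$ on $S$. Therefore $\|v_1\|_p^p<R<\|v_2\|_p^p$.

Set $\mu_p:=(pt/2)^{2/(p-2)}$ and $u_i:=\sqrt{\mu_p}\,v_i$. By \eqref{eq:EF}, $u_1$ and $u_2$ are ground states of mass $\mu_p$. They have the same energy and $\|u_1\|_p<\|u_2\|_p$, so $\lambda_{u_1}<\lambda_{u_2}$ by \eqref{eq:lambda}.
\end{proof}

\begin{remark}
The existence of $L^2$-critical ground states at the threshold mass \cite[Proposition 4.1]{DST}, a key step of the original proof, was not used above, but it also follows from Proposition \ref{prop:ineq}. Indeed, let $0<t\leq c$, and let $v\in S$ satisfy $F_{4,t}(v)\leq F_{4,t}(v_0)=-t/|\Omega|$. Then $\|v\|_4^4\leq A|\Omega|/t$, and so $\|\nabla v\|_2^2\leq t\|v\|_4^4\leq A|\Omega|$. Hence $F_{4,t}$ attains its infimum on $S$. In view of Lemma \ref{lem:c} and \eqref{eq:EF}, ground states for $p=4$ exist if and only if $\mu\in(0,2c]$.
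\end{remark}

\begin{thebibliography}{99}

\bibitem{AF}
Adams R.A., Fournier J.J.F., Sobolev Spaces, 2nd edition, Academic Press, Amsterdam, 2003.

\bibitem{ACT}
Agostinho F., Correia S., Tavares H., Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph, \emph{Nonlinearity} {\bf37} (2024), no. 2, 025005.

\bibitem{B}
Brouttelande C., The best-constant problem for a family of Gagliardo--Nirenberg inequalities on a compact Riemannian manifold, \emph{Proc. Edinb. Math. Soc.} {\bf46} (2003), 117--146.

\bibitem{CM}
Ceccon J., Montenegro M., Optimal $L^p$-Riemannian Gagliardo--Nirenberg inequalities, \emph{Math. Z.} {\bf258} (2008), 851--873.

\bibitem{D}
Dovetta S., Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs, \emph{Proc. London Math. Soc.} {\bf130} (2025), no. 2, e70025.

\bibitem{DG}
Dovetta S., Guo L., Uniqueness and non-uniqueness of least energy normalized solutions for nonlinear Schr\"odinger equations on compact metric graphs, (2026) arXiv:2608.23710.

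\bibitem{DST}
Dovetta S., Serra E., Tentarelli L., Non-uniqueness of normalized NLS ground states on polygons with homogeneous Neumann boundary conditions, (2025) arXiv:2503.15142.

\bibitem{DST-20}
Dovetta S., Serra E., Tilli P., Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs, \emph{Adv. Math.} {\bf374} (2020), 107352.

\bibitem{DST-23}
Dovetta S., Serra E., Tilli P., Action versus energy ground states in nonlinear Schr\"odinger equations, \emph{Math. Ann.} {\bf385} (2023), no. 3--4, 1545--1576.

\bibitem{L}
Lions P.-L., The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} {\bf1} (1984), no. 2, 109--145.

\bibitem{MS}
Mukherjee M., Sarkar U., Gagliardo--Nirenberg extremals on manifolds with small holes, (2026) arXiv:2610.32173.

\bibitem{NT}
Ni W.-M., Takagi I., On the shape of least-energy solutions to a semilinear Neumann problem, \emph{Comm. Pure Appl. Math.} {\bf44} (1991), no. 7, 819--851.

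\bibitem{S}
Simon B., Semiclassical analysis of low lying eigenvalues. I. Non-degenerate minima: asymptotic expansions, \emph{Ann. Inst. H. Poincar\'e Sect. A} {\bf38} (1983), no. 3, 295--308.

\end{thebibliography}

\end{document}
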